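\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\epsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}

\title[The space-time scaling window]{The space-time scaling window of a particle system from an anti-ferromagnetic Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The domain walls of a low temperature anisotropic anti-ferromagnetic Ising model are the world lines of particles that are created and annihilated in pairs. Chhita proved that, in a family of scaling windows indexed by $\gamma\in\R$, the particles at one time converge to a Pfaffian point process, and he asked for the limit of the whole model. We find this limit for every $\gamma$. The world lines converge as curves, and the macroscopic ones become disjoint Jordan curves of the sphere. They are determined by an explicit extended Pfaffian point process, and their law is locally absolutely continuous with respect to the noisy voter limit. In the windows beyond this family we obtain Dyson Brownian motions, together with an independent Poisson process of microscopic loops.
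\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}
Fisher \cite{Fis} encoded planar Ising models as dimer models, whose local probabilities are Pfaffians \cite{Ken,BdT,Li}. Chhita \cite{Chh} used this encoding to study an anisotropic anti-ferromagnet on the triangular lattice as a one-dimensional particle system. His main result \cite[Theorem 1.5]{Chh} concerns a family of scaling windows indexed by $\gamma\in\R$, in which $\gamma=-1$ is the critical point. It identifies the limit of the particles on a single horizontal line. Finding the space-time limit for $\gamma\ne1$ is posed as an open problem in \cite[Section 8]{Chh}.

The value $\gamma=1$ is special. It is the disorder point of Stephenson \cite{Ste}, where the model reduces to a kinetic spin chain (compare \cite{PE}), here the noisy voter model \cite[Theorem 1.4]{Chh}. Fontes, Isopi, Newman and Ravishankar \cite{FINR} constructed the continuum noisy voter model and proved convergence of the colors at finitely many points. Garrod, Tribe and Zaboronski \cite{GTZ} showed that annihilating walks with pair creation are Pfaffian at a fixed time. Tribe, Yip and Zaboronski \cite{TYZ} obtained a multi-time Pfaffian formula for annihilating Brownian motions without creation. In all these systems the particles move independently between collisions, which is not the case for $\gamma\neq1$. In the physics literature, domain walls with pair creation were treated as free fermions by Bohr \cite{Bohr}.

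In this paper we solve Chhita's problem for all $\gamma$, in the topology on collections of curves that he proposed. We know of no earlier construction of the limit for $\gamma\ne1$.

\subsection{The particle model}
Replace each vertex of the honeycomb lattice by a triangle, and fix $u,x\in(0,1)$. The triangle edges have weight $1$. The vertical honeycomb edges ({\bf a} edges) have weight $a=x$, and the others ({\bf b} edges) have weight $b=ux$. Let $\mu=\mu^{u,x}$ be the limit of the dimer measures on large tori.

Contracting each {\bf a} edge with its two triangles gives a diagonal grid. Its vertices are the points $(j,m)$ with $m\in\Z$ and $j\in\Z+m/2$, and $(j,m)$ is joined to $(j\pm\frac12,m\pm1)$. The covered {\bf b} edges form an even subgraph. A vertex carries a \emph{particle} if exactly one edge below it, and hence exactly one above it, is covered. It carries a \emph{creation} if both upper edges are covered, and an \emph{annihilation} if both lower edges are.

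Join the two edges of every particle, creation and annihilation, and slightly round the corners at creations and annihilations. This splits the subgraph into disjoint simple curves, which we call \emph{interfaces}. An interface crosses a row of vertices only at a particle.

\subsection{Scaling windows}
We rescale the grid by $(j,m)\mapsto(y,t)=(\e j,\e^2m)$. Throughout, $\e\to0$ and $u,x$ vary so that
\begin{equation}\label{window}
\frac x\e\to\beta\in[0,\infty),\qquad \frac{8(2u-1+b^2)}{\e^2}\to\kappa\in\R .
\end{equation}
The critical value $u_c$ solves $2u=1-b^2$, and the voter value $u_i$ solves $2u=1+b^2$. The window of \cite[Theorem 1.5]{Chh} is $\e=x$ and $u=\frac12+\frac{\gamma}{8}x^2+O(x^4)$, that is,
\[
\beta=1,\qquad \kappa=2(1+\gamma).
\]

Let $X^\e_t$ be the rescaled set of particles in row $\lfloor t\e^{-2}\rfloor$. Let $\Gamma^\e$ be the closure of the set of rescaled interfaces, viewed as loops in the sphere $\R^2\cup\{\infty\}$; an infinite interface is a loop through $\infty$. Then $\Gamma^\e$ belongs to the space $\HH$ of closed sets of loops, described in Section \ref{sec:space}.

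\subsection{Heuristic description and results}
The weight of a configuration is its noisy voter weight multiplied by a factor $\theta=2u/(1+b^2)$ for every particle. Formally, then, the limit is the continuum noisy voter model tilted by $\exp(\frac18(\kappa-4\beta^2)L)$, where $L$ is the total lifetime of all particles. This tilt is infinite, and it is strong enough to cause a phase transition. However, it costs only a bounded amount of entropy per unit area. It should therefore preserve the local geometry of the interfaces, while the dimer formulas fix their positions.

To state the results, set $\Omega(\xi)=\sqrt{(\xi^2-\kappa)^2+16\beta^2\xi^2}$. Put $\varsigma(t)=1$ for $t\ge0$ and $\varsigma(t)=-1$ for $t<0$, and define
\begin{align*}
F(y,t)&=\frac1{2\pi}\int_0^\infty\frac{4\beta\xi}{\Omega(\xi)}\,\sin(\xi y)\,e^{-|t|\Omega(\xi)/8}\,d\xi,\\
S(y,t)&=\frac1{2\pi}\int_0^\infty\Big(\varsigma(t)-\frac{\xi^2-\kappa}{\Omega(\xi)}\Big)\cos(\xi y)\,e^{-|t|\Omega(\xi)/8}\,d\xi .
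\end{align*}
The first integral is improper when $t=0$. For $z=(y,t)$ let
\begin{equation}\label{kernel}
M(z)=\begin{pmatrix}-F(z)&S(z)\\-S(-z)&F(z)\end{pmatrix}.
\end{equation}

\begin{thm}\label{main}
Assume \eqref{window} with $\beta>0$. Then $\Gamma^\e$ converges in law in $\HH$ to a limit $\Gamma$ whose law $\PP_{\beta,\kappa}$ depends only on $\beta$ and $\kappa$. Moreover:
\begin{enumerate}
\item[(i)] Almost surely, $\Gamma$ consists of all constant loops and of countably many pairwise disjoint Jordan curves of the sphere.
\item[(ii)] Let $X_t$ be the intersection of these Jordan curves with $\R\times\{t\}$. For finitely many fixed times, the sets $X_t^\e$ converge to the sets $X_t$, jointly with $\Gamma^\e$. The joint intensity of the limit at points $z_1,\dots,z_n$ on these lines is $\Pf[M(z_k-z_l)]_{k,l=1}^n$.
\item[(iii)] $\Gamma$ is almost surely a measurable function of $(X_t)_{t\ \mathrm{dyadic}}$.
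\item[(iv)] In every bounded rectangle, $\PP_{\beta,\kappa}$ is absolutely continuous with respect to $\PP_{\beta,4\beta^2}$, the limit of the noisy voter interfaces.
\end{enumerate}
\end{thm}

Part (ii) at a single time recovers the point process of \cite[Theorem 1.5]{Chh}, with its kernel in Fourier form. Replacing $\e$ by $r\e$ shows that $(y,t)\mapsto(ry,r^2t)$ maps $\PP_{\beta,\kappa}$ to $\PP_{\beta/r,\kappa/r^2}$. It was suggested in \cite[Section 8]{Chh} that the critical measure $\PP_{1,0}$ is scale invariant. This fails as an exact statement: $X_0$ has intensity $S(0,0)=2/\pi$, which every nontrivial dilation of space changes.

When $\beta=0$ and $\kappa>0$, we have $F=0$, the Pfaffian reduces to $\det[S(z_k-z_l)]$, and $S$ is the extended sine kernel. The family of non-intersecting continuous paths with these intensities is the stationary infinite \emph{Dyson Brownian motion} of density $\sqrt\kappa/\pi$; see \cite{Spo}.

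\begin{thm}\label{dyson}
Assume \eqref{window} with $\beta=0$ and $\kappa>0$, and let $x^2/(4\e^3)\to\lambda\in[0,\infty]$. Then $\Gamma^\e$ is tight in $\HH$. In every subsequential limit, the non-constant loops, cut at $\infty$, are the graphs of the Dyson Brownian motion of density $\sqrt\kappa/\pi$. If $\lambda<\infty$, the constant loops in $\R^2$ form an independent Poisson process of intensity $\lambda$. If $\lambda=\infty$, every point is a constant loop.
\end{thm}

This covers the windows $u=u_i+\e^2$, $\e=x^\alpha$, $0<\alpha<1$, also discussed in \cite[Section 8]{Chh}. There $\kappa=16$, and $\lambda$ equals $0$, $\frac14$ or $\infty$ according as $\alpha<\frac23$, $\alpha=\frac23$ or $\alpha>\frac23$. The Dyson limit, which was predicted in the absence of creations, thus holds for every $\alpha$. No macroscopic annihilation occurs, even at $\alpha=\frac23$.

\subsection{Overview of the paper}
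Section \ref{sec:setup} collects notation and known facts. Section \ref{sec:points} proves the convergence of the particles at several times. Section \ref{sec:entropy} compares the model with the noisy voter model by relative entropy. In Section \ref{sec:paths} we show that the limiting curves are simple, disjoint and determined by the particles. Section \ref{sec:infty} controls the curves through $\infty$ and completes the proof of Theorem \ref{main}. Theorem \ref{dyson} is proved in Section \ref{sec:dyson}. The Appendix contains the computation of the inverse Kasteleyn matrix.

\section{Setup}\label{sec:setup}

Constants $c,C>0$ do not depend on $\e$, and estimates are asserted for sufficiently small $\e$. From Section \ref{sec:voter} on, distances and times are rescaled ones, and we suppress rounding to the grid.

\subsection{Local probabilities}
We take from \cite[Section 2.1]{Chh}, which builds on \cite{BdT,Li}, the existence of $\mu$ and its local statistics formula, recalled in the Appendix. For $|k|<\pi$ put
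\begin{gather*}
U=\big((1-b^2)^2-4u^2\big)\cos^2\tfrac k2+(1+b^2)^2\sin^2\tfrac k2,\qquad V=4ub\sin k,\\
W=\sqrt{U^2+V^2},\qquad \sinh E=\frac{W}{4u(1-b^2)\cos\frac k2}.
\end{gather*}

\begin{lemma}\label{discrete}
The probability of particles at distinct vertices $v_1,\dots,v_n$ is $\Pf[M^\circ(v_k-v_l)]_{k,l=1}^n$, where $M^\circ$ is built as in \eqref{kernel} from
\begin{align*}
F^\circ(j,m)&=\frac1{2\pi}\int_0^\pi\frac VW\,\sin(kj)\,e^{-|m|E}\,dk,\\
S^\circ(j,m)&=\frac1{2\pi}\int_0^\pi\Big(\varsigma(m)-\frac UW\Big)\cos(kj)\,e^{-|m|E}\,dk .
\end{align*}
\end{lemma}

The proof is in the Appendix.

The faces of the grid are centered at the points $(j,m)$ with $j\in\Z+(m+1)/2$. Give them colors $\sigma_f\in\{+,-\}$ that change exactly across covered edges, choosing the global sign by a fair coin. Each face has six \emph{neighbors}: the four that share an edge with it and the two nearest in its row. A path of neighboring faces of one color meets no interface.

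After dividing by $x$ at each vertex, a configuration has weight $u^{N}b^{N_{\rm cr}+N_{\rm an}}$, where the exponents count particles, creations and annihilations. Counting edges by their two endpoints shows that local changes preserve $N_{\rm cr}-N_{\rm an}$. Hence $\mu$ is a translation invariant Gibbs measure on colorings for the weights
\begin{equation}\label{weights}
u^Nb^{2N_{\rm cr}}.
\end{equation}

\subsection{The probability space}\label{sec:space}
As in \cite{AB,CN} and \cite[Section 2.3]{Chh}, the distance $D$ between two curves, or two loops, is the uniform spherical distance minimized over parametrizations. The space $\HH$ of closed sets of loops carries the induced Hausdorff metric, and is complete and separable. Non-constant loops are parametrized without intervals of constancy. In the proofs we orient each interface so that $+$ is on its left. The theorems are about unoriented loops.

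An \emph{arc} is the restriction of a loop to a closed interval. Its \emph{width} and \emph{height} are the lengths of its projections on the two axes. Let $\Lambda$ be an open rectangle, and let $\phi$ be a curve whose $\delta$-neighborhood lies in $\Lambda$. The function
\begin{equation}\label{local}
\Gamma\mapsto\delta\wedge\inf\{D(\phi,\psi):\psi\text{ is an arc of }\Gamma\}
\end{equation}
is continuous on $\HH$ and depends only on the arcs inside $\Lambda$. These functions generate a $\sigma$-field $\mathcal F_\Lambda$, and countably many of them suffice. Theorem \ref{main}(iv) refers to $\mathcal F_\Lambda$.

\subsection{The noisy voter model}\label{sec:voter}
The \emph{parents} of a face are its two neighbors in the row below. Put $p=2b^2/(1+b^2)$. Under a product law $Q$, each face $f$ receives a variable $\omega_f$ with two independent parts. The first is an \emph{arrow} to a uniformly chosen parent. The second, present with probability $p$, is a \emph{mark} of uniformly chosen color. A coloring is \emph{compatible} with $\omega$ if each marked face has the color of its mark and each unmarked face has the color of the parent to which it points.

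Following the arrows down from $f$, through marked faces too, gives the \emph{ancestral path} of $f$. The first marked face on this path is the \emph{root} of $f$. The faces with a common root form a \emph{cell}. Ancestral paths coalesce and do not cross, and an unmarked piece of one meets no interface. Under $Q$ they are coalescing simple random walks, so we have two standard bounds. First,
\begin{equation}\label{gauss}
Q(\text{a given path moves by $r$ within time $h$})\le2e^{-2r^2/h}.
\end{equation}
Second, the probability that the paths of two neighbors in a row have not met after $n$ steps equals the probability that a given face has a descendant $n$ rows higher, and it is at most
\begin{equation}\label{density}
C(n+1)^{-1/2}.
\end{equation}

Under $Q$ every face has a root, so there is a unique compatible coloring. This is the stationary noisy voter model, and we write $\nu$ for the law of $(\sigma,\omega)$. A face whose parents differ has a uniform color. A face whose parents agree differs from them with probability $b^2/(1+b^2)$. Thus $\nu$ is a Gibbs measure for \eqref{weights} with $u$ replaced by $(1+b^2)/2$. It is the particle model at that voter value \cite[Theorem 1.4]{Chh}.

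Cover the edges between two consecutive rows independently with probability $b/(1+b)$. The resulting pair of rows is one step of the voter dynamics, in either direction of time. It follows that under $\nu$ the rows form a reversible Markov chain, and that the particles in a row are independent with density $2b/(1+b)^2\le C\e$.

\section{Location of particles in the scaling window}\label{sec:points}

\begin{prop}\label{points}
Assume \eqref{window}. A given vertex carries a particle with probability at most $C\e$. For finitely many distinct times, the sets $X^\e_t$ converge jointly to simple point processes with intensities $\Pf[M(z_k-z_l)]$.
\end{prop}

\begin{proof}
Substitute $k=\e\xi$ in Lemma \ref{discrete}. For fixed $\xi$,
\[
\e^{-2}(U,V,W,E)\to\big(\tfrac14(\xi^2-\kappa),\ \beta\xi,\ \tfrac14\Omega,\ \tfrac18\Omega\big).
\]
There is $\xi_0$ such that $U\ge ck^2$, $0\le V\le C\e k$ and $E\ge ck^2$ for $\e\xi_0\le k<\pi$. On this range
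\[
0\le V/W\le C/\xi,\qquad 0\le1-U/W\le C/\xi^2,\qquad e^{-|m|E}\le e^{-c|m|\e^2\xi^2}.
\]
Let $\e j\to y$. If $\e^2m\to t\ne0$, dominated convergence gives $\e^{-1}M^\circ(j,m)\to M(y,t)$, with a bound uniform in $j$. The same argument applies to $\e^{-1}S^\circ(j,0)$, and $j=0$ gives the density bound.

It remains to treat $F^\circ(j,0)$. We have
\[
\frac UV=\frac{((1-b^2)^2-4u^2)\cot\frac k2+(1+b^2)^2\tan\frac k2}{8ub}.
\]
The coefficient of the cotangent in the numerator is $O(\e^2)$. So, for $\xi_0$ large, $U/V$ increases and $V/W$ decreases on $[\e\xi_0,\pi)$. By the second mean value theorem, the range $\xi\ge\xi_1\ge\xi_0$ contributes at most $C/(\xi_1|\e j|)$ to $\e^{-1}F^\circ(j,0)$. This gives convergence for $y\ne0$. The range $\xi\le\xi_1$ contributes at most $C\xi_1\min(1,|\e j|)$. Taking $\xi_1=\max(\xi_0,1/|\e j|)$ gives a uniform bound.

Hadamard's inequality now bounds the rescaled $n$-point intensities by $C^nn^{n/2}$. They converge almost everywhere, so all joint factorial moments of the counts in bounded intervals converge. Since $\sum C^nn^{n/2}/n!<\infty$, the generating functions converge too, as in \cite{Bou,Chh}. The limits have bounded two-point intensities and are therefore simple.
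\end{proof}

\section{Comparison with the model for $u=u_i$}\label{sec:entropy}

We attach arrows and marks to $\mu$ as well. Given $\sigma$, sample the $\omega_f$ independently from $Q$, each conditioned to be compatible with the colors of $f$ and its parents. We keep the letter $\mu$ for the joint law. Applied to the voter coloring, this procedure gives back $\nu$.

By \eqref{weights}, the conditional law of $(\sigma,\omega)$ in a finite region under $\mu$, given its values elsewhere, is proportional to
\begin{equation}\label{joint}
\theta^{N}\,Q(\omega)\,\mathbf 1\{\sigma\text{ is compatible with }\omega\},\qquad \theta=\frac{2u}{1+b^2}.
\end{equation}
By \eqref{window}, $|\log\theta|\le C\e^2$.

Let $H_\Lambda$ be the relative entropy, with respect to $Q$, of the $\mu$-law of $(\omega_f)_{f\in\Lambda}$. The next proof uses the classical specific entropy argument; see \cite[Chapter 15]{Geo}.

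\begin{lemma}\label{entropy}
If translates of a finite set of faces $\Lambda$ tile the grid, then $H_\Lambda\le C\e^3|\Lambda|$.
\end{lemma}

\begin{proof}
Fix $u$ and $x$. Let $\Delta_n$ be a box of $n\times n$ faces, and let $N_n$ count its particles. Both measures have strictly positive finite-range weights, so boundary conditions change probabilities in $\Delta_n$ by a factor $e^{O(n)}$. Here the implied constant may depend on $u$ and $x$. Hence, on colorings of $\Delta_n$,
\[
\frac{d\mu}{d\nu}=e^{O(n)}\frac{\theta^{N_n}}{\nu(\theta^{N_n})}.
\]
By Jensen's inequality the relative entropy of the two laws of the coloring is at most
\[
(\mu(N_n)-\nu(N_n))\log\theta+O(n)\le C\e^3n^2+O(n),
\]
since both particle densities are $O(\e)$. Under the two measures $\omega$ is produced from $\sigma$ by the same local kernel. Therefore $H_{\Delta_n}\le C\e^3n^2+O(n)$ as well.

Relative entropy with respect to a product measure is superadditive over disjoint sets. By translation invariance, $H_{\Delta_n}\ge(1-o(1))n^2H_\Lambda/|\Lambda|$. Let $n\to\infty$.
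\end{proof}

Thus a rescaled rectangle has entropy at most $C$ times its area. We use the entropy inequality $\mu(Z)\le H_\Lambda+\log Q(e^Z)$, valid for bounded functions $Z$ of $\omega$ in $\Lambda$, and its consequence
\begin{equation}\label{ineq}
\mu(A)\le\frac{H_\Lambda+\log2}{\log(1/Q(A))}
\end{equation}
for events $A$ of the same kind \cite[Appendix 1.8]{KL}.

Taking for $\Lambda$ a single face shows that a face is marked with $\mu$-probability at most $C\e^2$. A creation forces a mark on the face above it. With Proposition \ref{points} we get
\begin{equation}\label{edges}
\mu(\text{a given edge is covered})\le C\e .
\end{equation}

\begin{lemma}\label{transfer}
Let $\eta>0$ and let $\Lambda$ be a bounded rectangle.
\begin{enumerate}
\item[(a)] There is $\delta>0$ such that $Q(A)\le\delta$ implies $\mu(A)\le\eta$, for all events $A$ determined by $\omega$ in $\Lambda$.
\item[(b)] Given $T$, for all large $L$, a given ancestral path moves by $L$ within time $T$ with $\mu$-probability at most $\eta$. Given $L$, for all large $n$, a given horizontal segment of length $L$ has more than $n$ ancestors one time unit earlier with $\mu$-probability at most $\eta$.
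\item[(c)] If $\beta>0$, there is $\delta>0$ such that $\nu(A)\le\delta$ implies $\mu(A)\le\eta$, for all events $A$ determined by $\omega_f$, $\sigma_f$ and the root of $f$, for $f\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{ineq}. The first event in (b) is determined in a rectangle of area $2LT$. By \eqref{gauss} and \eqref{ineq}, its probability is at most $C(LT+1)T/L^2$ for large $L$. For the second event, confine the paths from the two ends of the segment to a bounded rectangle; this confines all paths between them. The number of ancestors has bounded $Q$-mean by \eqref{density}, so (a) applies.

For (c) we use the following consequence of the construction.
\begin{equation}\label{marks}
\begin{gathered}
\text{Given $\sigma$ and all arrows, faces are marked independently,}\\
\text{each with probability at least $p/2\ge c\e^2$.}
\end{gathered}
\end{equation}
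Indeed, the probability is $\frac{p/2}{1-p/2}$ if the face agrees with the parent to which it points, and $1$ otherwise.

By (b), with high probability the paths from all faces of $\Lambda$ have merged into at most $n$ paths one time unit below $\Lambda$. By \eqref{marks}, each of these meets a mark within a further time $T$, except with total probability $ne^{-cT}$. Choose $T$ large, and use (b) again to confine the paths until then. We obtain a bounded rectangle $\Lambda'$ such that the event $G$ that every path from $\Lambda$ meets a mark before leaving $\Lambda'$ has $\mu(G)\ge1-\eta/2$.

The event $A\cap G$ is determined by $\omega$ in $\Lambda'$, in the same way under $\mu$ and $\nu$. Its $Q$-probability is at most $\nu(A)$. Now apply (a).
\end{proof}

\section{The paths in the scaling window}\label{sec:paths}

\subsection{Tightness}
Put $r(h)=h^{1/2}\log(1/h)$.

\begin{lemma}\label{flat}
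Fix a bounded rectangle $\Lambda$. For each small $h$ there is an event, determined by $\omega$ within distance $1$ of $\Lambda$ and of $Q$-probability at most $Ch^{1/2}$, off which the following holds. Every arc of an interface that meets $\Lambda$ and has height less than $3h$ has width at most $r(h)$.
\end{lemma}

\begin{proof}
Write $r=r(h)$, and consider the $O(h^{-3/2})$ rectangles $[ir/4,(i+1)r/4]\times[lh,(l+5)h]$ near $\Lambda$. An arc violating the conclusion crosses one of them from left to right.

Split such a rectangle into its left and right halves. In each half, follow the ancestral path from the middle of the top side. By \eqref{gauss}, and since $p\le C\e^2$, this path reaches the bottom inside its half and without a mark, except with probability $Ch$. If it does, it blocks the crossing. The two halves are independent, so the total probability is at most $Ch^{-3/2}h^2$.
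\end{proof}

\begin{lemma}\label{tight}
For $\delta>0$, let $N_\delta$ be the largest number of non-overlapping arcs of $\Gamma^\e$ of spherical diameter at least $\delta$. As $\e\to0$, $N_\delta$ is tight, and $\Gamma^\e$ is tight in $\HH$.
\end{lemma}

\begin{proof}
Each such arc has a subarc of Euclidean diameter at least $c\delta$ in a bounded rectangle $\Lambda$ depending only on $\delta$. Take $h$ small. By Lemmas \ref{flat} and \ref{transfer}(a), with high probability all these subarcs have height at least $3h$. Each then contains at least $h\e^{-2}$ edges. By \eqref{edges}, $\Lambda$ contains $O(\e^{-2})$ covered edges on average. So $N_\delta$ is tight.

Given any numbers $n_1,n_2,\dots$, consider the loops that can be cut, for every $k$, into at most $n_k$ arcs of diameter at most $1/k$. They form a totally bounded set, as in \cite{AB}. The closed subsets of its closure form a compact subset of $\HH$.
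\end{proof}

\subsection{Four paths do not meet}
Call $(y,t)$ \emph{$h$-crowded} if the rows at times $t-h$ and $t+h$ together carry at least four particles in $(y-5r(h),y+5r(h))$. For small $s$ put
\[
h_1=s^9,\qquad h_2=s^6,\qquad h_3=s^4,\qquad r_i=r(h_i),\qquad \mathcal G_s=h_1^{1/2}\Z\times h_1\Z .
\]
Loops of height of order $h$ produce many $h$-crowded points. This is why we need several scales.

\begin{lemma}\label{crowd}
Fix a bounded rectangle $\Lambda$. Under $\nu$, the probability that some point of $\mathcal G_s\cap\Lambda$ is $h_i$-crowded for all $i=1,2,3$ is at most $Cs^{1/2}\log^6(1/s)$.
\end{lemma}

\begin{proof}
There are $O(s^{-27/2})$ points, so it suffices to prove the bound $Cs^{14}\log^6(1/s)$ for one point $(y,t)$. If it is $h_1$-crowded, one of the rows $t\pm h_1$ has two particles within $5r_1$ of $y$. At the cost of a factor $2$, fix this row. Translate so that it is the row at time $0$ and $y=0$, and call the event $A_1$. Then $\nu(A_1)\le Cr_1^2$.

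By reversibility, we can build the coloring from row $0$ with two independent systems of arrows and marks, one for the future and one for the past. Let $\Lambda_i=[-7r_i,7r_i]\times[-2h_i,2h_i]$. For $i=2,3$ we define an event $A_i$ that depends only on the particles of row $0$, the arrows and the positions of the marks in $\Lambda_i\setminus\Lambda_{i-1}$.

Consider the future first. The row tested at scale $h_i$ is at a time in $[h_i/2,2h_i]$. Let $I$ be its part $|y|\le5r_i$. In the row at time $2h_{i-1}$, let $J_0$ be the part $|y|<8r_{i-1}$, and let $J$ be the two segments $8r_{i-1}\le|y|\le6r_i$.

Follow the ancestral paths from $I$ down to time $2h_{i-1}$, and those from $J$ down to time $0$. Stop any path that leaves $\Lambda_i\setminus\Lambda_{i-1}$. Let $Z^+$ be the number of faces of $J_0$ reached from $I$. Do the same in the past, which defines $Z^-$. Let $A_i$ be the event that at least one of the following occurs:
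\begin{enumerate}
\item[(1)] row $0$ has a particle with $7r_{i-1}<|y|\le7r_i$;
\item[(2)] one of the paths followed meets a mark;
\item[(3)] $Z^++Z^-\ge2$.
\end{enumerate}

Apply \eqref{gauss} to the paths from the endpoints of $I$ and $J$, which confine the others. Off an event of probability $O(s^{14})$, no path is stopped and all paths from $I$ end in $J_0\cup J$. Assume this, and assume that (1) and (2) fail. Each segment of $J$ then inherits a single color from row $0$. The colors on $I$ are those of its ancestors in $J_0\cup J$, in the same order. So $I$ carries at most $Z^++1$ particles, and likewise in the past. Hence being $h_i$-crowded forces (3).

We now bound $\nu(A_i)$. Event (1) has probability at most $Cr_i$. By \eqref{density}, event (2) has probability at most
\[
Cp\sum_{0\le n\le2h_i\e^{-2}}\Big(1+\frac{r_i}{\e\sqrt{n+1}}\Big)\le C\big(h_i+r_ih_i^{1/2}\big)\le Cr_i .
\]
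Again by \eqref{density}, $\nu(Z^+\ge1)\le Cr_{i-1}h_i^{-1/2}$. If $Z^+\ge2$, the event $\{Z^+\ge1\}$ is witnessed by two disjoint sets of arrows. On a finite product space, the probability that two events occur disjointly is at most the product of their probabilities \cite{Rei}. So $\nu(Z^+\ge2)\le\nu(Z^+\ge1)^2$. As $Z^+$ and $Z^-$ are independent, event (3) has probability at most $Cr_{i-1}^2/h_i$.

Up to factors $C\log^2(1/s)$, the probabilities of $A_1$, $A_2$, $A_3$ are therefore at most $s^9$, $s^3$, $s^2$. The three events are independent, which gives the bound.
\end{proof}

\subsection{Subsequential limits}
Fix a countable set $\mathbb T$ of times containing the dyadic rationals. By Proposition \ref{points} and Lemma \ref{tight}, every sequence $\e\to0$ has a subsequence along which $(\Gamma^\e,(X^\e_t)_{t\in\mathbb T})$ converges in law to some $(\Gamma,(X_t)_{t\in\mathbb T})$. We may assume that the convergence is almost sure. The law of $\Gamma$ is translation invariant. We still call the points of $X_t$ particles.

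A \emph{line} of $\Gamma$ is an excursion of one of its loops away from $\infty$. A \emph{strand} is a line or a non-constant loop that avoids $\infty$. By Lemma \ref{tight}, only finitely many strands have spherical diameter larger than a given $\delta>0$. From now on $h$ and $s$ are negative powers of $4$.

\begin{lemma}\label{regular}
Almost surely, for every bounded rectangle $\Lambda$ and all sufficiently small $h$ and $s$:
\begin{enumerate}
\item[(P1)] every arc of $\Gamma$ that meets $\Lambda$ and has height at most $2h$ has width at most $r(h)$;
\item[(P2)] no point of $\mathcal G_s\cap\Lambda$ is $h_i$-crowded for all $i=1,2,3$.
\end{enumerate}
If $\beta=0$, then moreover no $(y,t)\in\mathcal G_s\cap\Lambda$ has two points of $X_t$ within $5r_1$ of $y$.
\end{lemma}

\begin{proof}
The bounds of Lemmas \ref{flat} and \ref{crowd} are summable over the scales. Apply Lemma \ref{transfer}(a), and for $\beta>0$ Lemma \ref{transfer}(c), to the union of the bad events over the scales $4^{-k}$ with $k_0\le k\le k_1$. For open $\Lambda$, a violation of either lemma's conclusion at a given scale is an open condition on $(\Gamma,(X_t))$. So we may let $\e\to0$, then $k_1\to\infty$, and then $k_0\to\infty$.

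If $\beta=0$, the two-point intensity at distance $y$ is $S(0,0)^2-S(y,0)^2\le Cy^2$. The last statement thus fails at scale $s$ with probability at most $Ch_1^{-3/2}r_1^4$, which is summable. It implies (P2).
\end{proof}

A \emph{window} of scale $h$ at a point $z$ consists of a strip $\Sigma=\R\times(t-h,t+h)$ containing $z$ and an abscissa $y$ within $r(h)$ of that of $z$, where $t$ is dyadic and $(y,t)$ is not $h$-crowded. Apply (P2) at the point of $\mathcal G_s$ nearest to $z$. This shows that every point of the plane has windows of arbitrarily small scale.

\begin{prop}\label{simple}
Almost surely, the strands are simple and pairwise disjoint in $\R^2$. For $t\in\mathbb T$ they meet $\R\times\{t\}$ exactly in $X_t$, and they cross it at each such point.
\end{prop}

\begin{proof}
The values of the time coordinate at its local extrema along the strands form a countable set. By translation invariance this set almost surely avoids $\mathbb T$. So whenever a strand visits a level $t\in\mathbb T$, it takes values on both sides of that level in every neighborhood of the visit. The approximating interface then has a particle there.

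Different visits give different particles of $X^\e_t$. Since $X_t$ is simple, they occur at different points of $X_t$. In particular the visits are isolated, and they are crossings.

Conversely, take a point of $X_t$. Along a subsequence, the interface through the approximating particle converges to a loop of $\Gamma$. If this loop were constant, the interface would cross the row at a second particle converging to the same point. This is impossible because $X_t$ is simple. So the point lies on a strand.

Suppose now that some $z\in\R^2$ is visited twice, and take a window at $z$. Extend both visits in both directions until they reach $\partial\Sigma$. By (P1), the two parameter intervals shrink to points as the scale tends to $0$, so they are eventually disjoint. Their four endpoints are distinct particles within $2r(h)$ of $y$. This contradicts the definition of a window.
\end{proof}

For $\beta>0$ small loops are everywhere, so the particles might conceivably be joined into curves in more than one way. The next statement, which is deterministic, excludes this.

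\begin{prop}\label{determined}
Suppose that $\Gamma$ and $\Gamma'$ have the almost sure properties above, with the same sets $X_t$ for all dyadic $t$. Then they have the same unoriented strands.
\end{prop}

\begin{proof}
Let $\ell$ be a strand of $\Gamma$ and $z\in\ell$. Take a window $(\Sigma,y)$ at $z$ of small scale $h$, and write $r=r(h)$. Let $\phi$ be the arc of $\ell$ obtained by extending $z$ in both directions to $\partial\Sigma$. We call such arcs \emph{isolated}. The endpoints $\phi^-,\phi^+$ of $\phi$ are particles within $2r$ of $y$.

In both $\Gamma$ and $\Gamma'$, the arcs inside $\Sigma$ pair up the nearby particles of $\partial\Sigma$. By (P1), partners are at horizontal distance at most $r$. A third particle within $3r$ of $y$ would have a $\Gamma$-partner within $4r$ of $y$, which would make four particles. Hence
\begin{equation}\label{only}
\text{$\phi^-$ and $\phi^+$ are the only particles of $\partial\Sigma$ within $3r$ of $y$.}
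\end{equation}
It follows that they are also partners in $\Gamma'$. Call the arc of $\Gamma'$ joining them $\phi'$.

Let $\phi_1,\phi_2$ be isolated arcs, with windows $(\Sigma_1,y_1)$ and $(\Sigma_2,y_2)$, such that $\phi_1^-<\phi_2^-<\phi_1^+<\phi_2^+$ along $\ell$. We claim that $\phi_1'$ and $\phi_2'$ intersect. By symmetry, assume that the scale $h$ of the first window is at least that of the second. Both $\phi_2$ and $\phi_2'$ contain the point $\phi_2^-$ of $\phi_1$, so they stay within $3r(h)$ of $y_1$. By \eqref{only}, $\phi_2$ meets $\partial\Sigma_1$ only at $\phi_1^+$, where it crosses. Thus $\phi_2^-\in\Sigma_1$ and $\phi_2^+\notin\overline{\Sigma}_1$. So $\phi_2'$ also meets $\partial\Sigma_1$, and by \eqref{only} it does so at an endpoint of $\phi_1'$. This proves the claim.

Cover a proper compact subarc of $\ell$ by the interiors of a minimal finite family of small isolated arcs. Consecutive arcs of the family overlap as in the claim. Hence all their endpoints lie on a single strand of $\Gamma'$. Let the scales tend to $0$ and let the subarc exhaust $\ell$. The diameter of this strand stays bounded below, so some strand $\ell'$ occurs infinitely often. Since $\ell'$ is closed in $\R^2$, we get $\ell\subset\ell'$.

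By symmetry, $\ell'$ is contained in a strand of $\Gamma$, which must be $\ell$.
\end{proof}

\section{Paths through infinity}\label{sec:infty}

In this section $\beta>0$. If there were several lines, the strands would not tell us how they are joined at $\infty$. We exclude this by adapting the uniqueness arguments of Newman and Schulman \cite{NS} and of Burton and Keane \cite{BK}. The main point is a finite energy property that is uniform in $\e$.

\begin{lemma}\label{surgery}
Let $R,\eta>0$. There are a bounded rectangle $\Lambda$ and constants $c,C$ such that, for small $\e$, some finite measure on pairs of colorings $(\sigma,\sigma')$ has the following properties. Its marginals $\mathfrak m,\mathfrak m'$ satisfy
\begin{equation}\label{marginals}
c(\mu(A)-2\eta)\le\mathfrak m(A)\le\mu(A),\qquad \mathfrak m'(A)\le C\mu(A)
\end{equation}
for all events $A$. Almost everywhere, $\sigma'\ge\sigma$, $\sigma'=\sigma$ outside $\Lambda$, and $\sigma'$ has a circuit of $+$ faces in $\Lambda$ that surrounds $[-R,R]^2$.
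\end{lemma}

\begin{proof}
For $L>R+1$ put $\Lambda=[-6L,6L]\times[-R-3,R+3]$. Follow the \emph{inner} ancestral paths from $(\pm2L,R+3)$ and the \emph{outer} ones from $(\pm5L,R+3)$ down to time $-R-3$.

Let $G_1$ be the event that each of these four paths moves by less than $L$, and that the segments $[-6L,6L]\times\{R+3\}$ and $[-6L,6L]\times\{-R-1\}$ have in total at most $n$ ancestors one time unit earlier. It depends only on the arrows. By Lemma \ref{transfer}(b), we can choose $L$ and $n$ so that $\mu(G_1)\ge1-\eta$.

Let $G_2$ be the event that the path from each of these ancestors meets a mark within a further time $\frac12$. On $G_1$, the conditional probability of $G_2$ given $\sigma$ and the arrows is at least some $c>0$, by \eqref{marks} and Harris' inequality.

On $G_1$, the inner paths and the rows at times $\pm(R+1)$ form a circuit $\mathcal O$ around $[-R,R]^2$. On $G_1\cap G_2$, every cell that meets $\mathcal O$ lies in $\Lambda$. Indeed, its root lies between the inner paths, at a time in $[-R-\frac52,R+1]$. Up to time $R+3$, the descendants of the root lie strictly between the outer paths. The marks at times in $[R+\frac32,R+2]$ prevent the cell from reaching time $R+3$.

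Let $G_3$ be the event that at most $n'$ cells meet $\mathcal O$, and that at most $n'\e^{-2}$ vertices of $\Lambda$ have their left and right faces in different cells. Under $\nu$, different cells have independent uniform colors. So two neighbors in a row lie in different cells with probability twice the particle density, which is $O(\e)$. The expected number of marks on the inner paths is bounded. By Markov's inequality and Lemma \ref{transfer}(c), we can choose $n'$ so that $\mu(G_1\setminus G_3)\le c\eta$.

Restrict $\mu$ to $G=G_1\cap G_2\cap G_3$. Obtain $(\sigma',\omega')$ by giving the color $+$ to all cells that meet $\mathcal O$ and to the marks at their roots. The bounds on $\mathfrak m$ follow from the choices above. The modification preserves compatibility, the $Q$-weight, the cells and $\mathcal O$. It is at most $2^{n'}$-to-one and changes $N$ by at most $n'\e^{-2}$. By \eqref{joint}, $\mathfrak m'\le2^{n'}e^{Cn'}\mu$.
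\end{proof}

Let $\Gamma$ be a subsequential limit. Its lines form a locally finite family. We call the connected components of the complement of their union \emph{domains}.

\begin{lemma}\label{tripod}
Almost surely, no domain is bordered by three lines.
\end{lemma}

\begin{proof}
Such a domain contains a \emph{tripod}: a compact tree with three leaves, which lie on three different lines, and with no other point on a line. If this has positive probability, then for some integer $R$ the square $(0,R)^2$ contains a tripod with probability $c>0$.

Tile $[0,Rn]\times[0,Rl]$ by $nl$ such squares. Let $Y$ count the squares that contain a tripod, and let $Y'$ count the lines that meet the rectangle. Choose one tripod in each of these squares. The tripods and the lines are the vertices of a simple planar bipartite graph with $3Y$ edges. Euler's formula gives $3Y\le2(Y+Y')$, so $Y\le2Y'$.

Every line counted by $Y'$ meets a side of the rectangle. By Proposition \ref{simple}, on average at most $CRn$ lines meet the horizontal sides. The number $Y''$ that meet the vertical sides is tight as $n\to\infty$ with $l$ fixed, by translation invariance. Hence
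\[
cnl\le\mathbb E[Y]\le2CRn+\mathbb E[\min(2Y'',nl)]=2CRn+o(n).
\]
This is false for large $l$.
\end{proof}

\begin{prop}\label{oneline}
Almost surely, $\Gamma$ has at most one line.
\end{prop}

\begin{proof}
Fix $R$ and $\eta$. Along a further subsequence, the oriented interfaces of the pair in Lemma \ref{surgery} converge jointly to a pair $(\Gamma,\Gamma')$. After normalizing the measure, we may take the convergence to be almost sure. The inequalities \eqref{marginals} pass to the limit, so $\Gamma$ and $\Gamma'$ both have all the almost sure properties proved so far. They have the same arcs outside $\Lambda$, and no line of $\Gamma'$ meets $(-R,R)^2$.

\emph{Claim. If $k$ lines of $\Gamma$ meet $(-R,R)^2$, then at least $k$ lines of $\Gamma'$ border the domain of the origin and have it on their left.}

The $2k$ ends of these lines are ends of at least $k$ lines of $\Gamma'$. Let $\ell'$ be one of the latter. It shares an end with one of the former, $\ell$; take $z\notin\Lambda$ on this end. Follow the interface of $\sigma$ that approximates $\ell$, from near $z$ until it reaches the circuit. The faces on its left are $+$ in $\sigma$, and hence in $\sigma'$.

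These faces and the circuit form a connected set that stays bounded as $\e\to0$. This set surrounds the origin and meets no interface of $\sigma'$. Near $z$ it adjoins the left side of the interface approximating $\ell'$. Now take a long arc of any line of $\Gamma'$, close it up far away, and do the same with the approximating interface. Winding numbers around points off the line converge. It follows that the origin is on the left of $\ell'$, and that no other line of $\Gamma'$ separates the origin from $z$. So $\ell'$ borders the domain of the origin, which proves the claim.

Suppose that $\Gamma$ has at least three lines with positive probability. For large $R$ and small $\eta$, \eqref{marginals} gives positive mass to the event that three lines meet $(-R,R)^2$. The claim then contradicts Lemma \ref{tripod} for $\Gamma'$.

Next let $A^+$ be the event that there are exactly two lines and each has the other on its left. Let $A$ be the event that there are exactly two lines and $A^+$ fails. Suppose that $A$ has positive probability. The number of ends is the same in $\Gamma$ and $\Gamma'$. So, by the claim, $\{\Gamma\in A,\ \Gamma'\in A^+\}$ has positive mass for suitable $R$ and $\eta$.

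On the other hand, $A$ is determined by the bounded arcs. For any $\delta>0$ it can therefore be approximated, up to probability $\delta$, by an event of $\mathcal F_{\Lambda'}$ with $\Lambda'$ bounded. Since $A$ is translation invariant, we can take $\Lambda'$ far from $\Lambda$. The approximating event then holds for both of $\Gamma,\Gamma'$ or for neither. By \eqref{marginals}, the mass above is at most $(1+C)\delta$, a contradiction.

So $A$ is null. Exchanging the two colors reverses all orientations, preserves the law and maps $A^+$ into $A$. Hence $A^+$ is null too.
\end{proof}

\begin{lemma}\label{dust}
Assume \eqref{window} with $\beta\ge0$, and let $x^2\e^{-3}\to\infty$. Then every subsequential limit almost surely contains all constant loops.
\end{lemma}

\begin{proof}
In a given open set choose $c\e^{-3}$ faces, pairwise at least five steps apart. By \eqref{edges}, with probability tending to $1$, at least half of them have six neighbors of one color. Given all other colors, the chosen faces are independent. By \eqref{weights}, each one with agreeing neighbors is surrounded by an interface of four edges with probability $u^2b^2/(1+u^2b^2)\ge cx^2$. So the open set contains such an interface with probability tending to $1$.
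\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every subsequential limit satisfies (i), by Propositions \ref{simple} and \ref{oneline} and Lemma \ref{dust}. In particular, as a set of unoriented loops, it is determined by its strands.

By Proposition \ref{points}, the law of $(X_t)_{t\ \mathrm{dyadic}}$ does not depend on the subsequence. Couple any two subsequential limits so that they share these sets and are conditionally independent given them. By Proposition \ref{determined} they coincide. This proves the convergence and (iii). Part (ii) follows from Propositions \ref{points} and \ref{simple} on including the given times in $\mathbb T$.

Finally, the voter model $\nu$ satisfies \eqref{window} with the same $\beta$ and with $\kappa=4\beta^2$. So the functions \eqref{local} converge jointly in law under both $\mu$ and $\nu$. By the portmanteau theorem, Lemma \ref{transfer}(c) gives absolute continuity of the limits on $\mathcal F_\Lambda$. This is (iv).
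\end{proof}

\section{The scaling beyond $u_i$}\label{sec:dyson}

\begin{proof}[Proof of Theorem \ref{dyson}]
Tightness is Lemma \ref{tight}. Let $\Gamma$ be a subsequential limit.

We first identify the strands. Suppose that the time coordinate is not monotone along some strand. Then, for all small $s$, the strand contains an arc that lies between two consecutive times of $h_1\Z$ and has both endpoints at the same time. By (P1), the endpoints are two particles within $r_1$ of each other. This contradicts the last statement of Lemma \ref{regular}. Property (P1) also excludes horizontal arcs. So every strand is a line, and is the graph of a continuous function on an open interval of times.

Suppose this interval has a finite endpoint $t_0$. Then the line goes to infinity horizontally inside every strip around $t_0$. By (P1), if such a strip is thin enough, no arc inside it joins $y=0$ to $y=1$. Apply Poincar\'e recurrence to the countably many strips with dyadic boundaries. It shows that there are then infinitely many positive and infinitely many negative $i$ for which no arc in the strip joins $y=i$ to $y=i+1$. This is a contradiction.

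So the strands are disjoint graphs over $\R$. By Propositions \ref{points} and \ref{simple}, they are the paths of the Dyson Brownian motion.

We turn to the constant loops. These are the limits of interfaces whose diameter tends to $0$. The case $\lambda=\infty$ is Lemma \ref{dust}, so let $\lambda<\infty$. Fix a bounded rectangle $\Lambda$. Call a closed interface \emph{$n$-elementary} if it has one creation and is at most $n$ rows high.

Since $p=O(\e^3)$, the $Q$-probability that two marks near $\Lambda$ are within distance $2\delta$ is $O(\delta^2)$. By \eqref{density}, the $Q$-probability that one of these marks has a descendant $n-2$ rows higher is $O(n^{-1/2})$. By Lemma \ref{transfer}(a), both events have small $\mu$-probability for small $\delta$ and large $n$. Off them, an interface of diameter less than $\delta$ that meets $\Lambda$ has a single creation. All faces inside it descend from the mark above this creation, so the interface is $n$-elementary.

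Now erase the $n$-elementary interfaces contained in $\Lambda$, and condition on the remaining ones. By \eqref{weights}, the erased loops form a hard-core gas in which a loop with $N$ particles has activity $b^2u^N$. There are finitely many shapes, and by \eqref{edges} the remaining interfaces exclude a vanishing fraction of the positions.

The conditional law of the erased loops therefore tends to that of a Poisson process of intensity $\lambda q_n$, where $q_n$ is the sum of $2^{-N}$ over the shapes. This law does not depend on the conditioning, so the limit is independent of the strands. Finally, $q_n$ is the probability that two independent simple random walks started at neighboring vertices of a row meet within $n-1$ steps. Thus $q_n\to1$, and letting $n\to\infty$ completes the proof.
\end{proof}

\section{Conclusion}

We have determined the space-time limit of the particle model for every $\gamma$, and also in the windows $u=u_i+x^{2\alpha}$.

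Theorem \ref{main} allows one of the Jordan curves to pass through $\infty$. We expect that this never happens, but we have not proved it. The usual arguments need positive association, which we do not have here; the same obstacle appears in \cite{GR}. Wilson's conjecture of conformal invariance at fixed $x$ and $u=u_c$, recorded in \cite[Section 8]{Chh}, concerns a different limit and is not addressed here.

\appendix
\section{The inverse Kasteleyn matrix}

\begin{proof}[Proof of Lemma \ref{discrete}]
The Kasteleyn matrix of a fundamental domain is \cite[Section 2.1]{Chh}
\[
K(z,w)=\begin{pmatrix}
0&-1&1&0&0&b/z\\ 1&0&-1&0&b/w&0\\ -1&1&0&a&0&0\\
0&0&-a&0&1&-1\\ 0&-bw&0&-1&0&1\\ -bz&0&0&1&-1&0
\end{pmatrix},
\]
and the {\bf a} edge joins the vertices $3$ and $4$. Let $\widehat G$ be the $\{3,4\}$ block of $aK(z,w)^{-1}$, and let $G(v)$ be its Fourier coefficient at the displacement $v$. The local statistics formula states that the {\bf a} edges at $v_1,\dots,v_n$ are all covered with probability $\Pf[-G(v_k-v_l)]$.

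A particle is an uncovered {\bf a} edge. By inclusion--exclusion \cite[Lemma 2.1]{Chh}, the particles have kernel
\begin{equation}\label{holes}
G(v)+\mathbf 1_{v=0}\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}

Put $z=-e^{i(\tau+k/2)}$ and $w=-e^{i(\tau-k/2)}$ with $k,\tau\in(-\pi,\pi)$. Then
\[
G(j,m)=\frac{(-1)^m}{4\pi^2}\iint\widehat G\,e^{i(kj+\tau m)}\,dk\,d\tau .
\]
The sign conventions for $j$ and $m$ do not matter, since $\mu$ is invariant under both reflections. The factor $(-1)^m$ does not change the Pfaffian, and we drop it.

Let $d=1-b^2e^{ik}$. If $Kg$ vanishes in the coordinates $1,2,5,6$, then
\[
g_1=\frac{g_3-bg_4/w}{d},\quad g_2=\frac{g_3+bg_4/z}{\bar d},\quad
g_5=\frac{g_4-bzg_3}{d},\quad g_6=\frac{g_4+bwg_3}{\bar d}.
\]
Substituting in the rows $3$ and $4$ gives
\[
\widehat G^{-1}=\begin{pmatrix}-i\Delta&1-Te^{-i\tau}\\ Te^{i\tau}-1&i\Delta\end{pmatrix},\qquad
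T=\frac{2u(1-b^2)\cos\frac k2}{|d|^2},\quad \Delta=\frac{V}{2|d|^2}.
\]
Since $|d|^2=(1-b^2)^2+4b^2\sin^2\frac k2$, we have $T^2+\Delta^2=4u^2\cos^2\frac k2/|d|^2$. Hence
\[
1-T^2-\Delta^2=\frac U{|d|^2},\qquad 2T\sinh E=\frac W{|d|^2},\qquad 2T\cosh E=1+T^2+\Delta^2 .
\]
It follows that $Te^{\pm E}-1=(\pm W-U)/(2|d|^2)$, and that
\[
\widehat G=\frac1{2T(\cosh E-\cos\tau)}\begin{pmatrix}i\Delta&Te^{-i\tau}-1\\1-Te^{i\tau}&-i\Delta\end{pmatrix}.
\]

We integrate in $\tau$ using
\[
\frac1{2\pi}\int_{-\pi}^\pi\frac{e^{im\tau}\,d\tau}{2T(\cosh E-\cos\tau)}=\frac{|d|^2}{W}e^{-|m|E}.
\]
The diagonal entries become $\pm\frac{iV}{2W}e^{-|m|E}$. The upper right entry becomes $\frac12(1-U/W)e^{-|m|E}$ for $m\ge1$, and $\frac12(-1-U/W)e^{-|m|E}$ for $m\le0$. The second term of \eqref{holes} adds $1$ to this entry when $m=0$. The lower left entry follows by antisymmetry. Since $V$ is odd in $k$ while $U$, $W$ and $E$ are even, the integral in $k$ gives $M^\circ$.
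\end{proof}

\end{document}
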